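\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Gd}{\mathcal G_\partial}
\newcommand{\rS}{r_\Sigma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Seiberg-Witten Equations with Lagrangian Boundary Conditions:\\ The Sharp Exponent and Bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen proved regularity and compactness for the Seiberg-Witten equations on $\R\times Y$ with monopole Lagrangian boundary conditions, assuming $H^{1,p}$ control with $p>4$. We prove both theorems for every $p>2$, remove his gauge invariance hypothesis, and show by example that compactness fails for $p=2$. Regularity still holds for $p=2$ if the spinor is bounded in $L^2(\partial Y)$. For sequences with only an energy bound, we obtain smooth subconvergence outside a closed set of times of Hausdorff dimension zero. At each such time, either the limiting spinor blows up in $L^2(\partial Y)$, or the singularity is removable and the lost energy is an integer multiple of an explicit topological constant.
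\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a compact $3$-manifold with boundary $\Sigma$. The Seiberg-Witten equations on $\R\times Y$ need a boundary condition, and a Lagrangian one preserves the gradient structure on which monopole Floer homology \cite{KM} rests. Nguyen \cite{N1} showed that the boundary values of monopoles on a second manifold bounding $\Sigma$ form a Lagrangian. In \cite{N2} he proved regularity and compactness for the resulting boundary value problem in $H^{1,p}$, $p>4$. The energy of a trajectory controls only $H^{1,2}$, and \cite{N2} leaves open both the range $p\le4$ and the behavior of sequences of bounded energy. These two questions are the subject of this paper.

For instantons, Wehrheim treated $p>2$ in \cite{We1} and bubbling in \cite{We2}. This led to the Floer homology of \cite{SaWe}, and the bubbling analysis was extended to more general Lagrangians in \cite{MW}. For monopoles, we know of no improvement on \cite{N2}. The Floer theory of Wang \cite{Wa} for manifolds with torus boundary uses cylindrical ends instead of a boundary condition.

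\medskip\noindent\textit{Basic Setup and Main Results}\medskip

Let $M=Y\cup_\Sigma Y'$ be a closed oriented Riemannian $3$-manifold with a spin$^c$ structure $\mathfrak s$, where $Y$ and $Y'$ are connected and $\Sigma\neq\emptyset$. As in \cite{N2}, we assume throughout that
\begin{equation}\label{hyp}
c_1(\mathfrak s|_{Y'})\text{ is non-torsion}\quad\text{or}\quad H^1(Y',\Sigma)=0 .
\end{equation}
For a spin$^c$ connection $B$ and a spinor $\Psi$, put
$$G(B,\Psi)=\big(\tfrac12*F_{B^t}+q(\Psi),\,D_B\Psi\big),\qquad q(\Psi)=\rho^{-1}(\Psi\Psi^*)_0 .$$
Zeros of $G$ are \emph{monopoles}. Let $\rS$ denote restriction to $\Sigma$ of the spinor and of the tangential part of the connection. The \emph{monopole Lagrangian} $\cL$ is the image under $\rS$ of the smooth monopoles on $Y'$. We write $\bar\cL$ for its closure in $L^2(\Sigma)$.

Let $I\subseteq\R$ be an open interval. For a configuration $(A,\Phi)$ on $I\times Y$, write $A=B(t)+\alpha(t)dt$ and $u(t)=(B(t),\Phi(t))$. The boundary value problem is
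\begin{equation}\label{BVP}
\dot u+G(u)=(d\alpha,-\alpha\Phi),\qquad \rS u(t)\in\bar\cL\ \text{ for almost every }t .
\end{equation}
A \emph{weak solution} is a solution of class $H^{1,2}_\loc(I\times Y)$. The boundary condition makes sense because $u(t)\in H^{1,2}(Y)$ for almost every $t$. For $p>2$ it is implied by the condition of \cite{N2}, which uses the closure of $\cL$ in $B^{1-2/p,p}(\Sigma)$. Two gauge-invariant functions will be used constantly:
$$e(t)=\|G(u(t))\|^2_{L^2(Y)},\qquad n(t)=\|\Phi(t)\|_{L^2(\Sigma)} .$$
The \emph{energy} on an interval $J$ is $\int_Je$. We call a gauge transformation \emph{admissible} if its restriction to each $\{t\}\times\Sigma$ extends over $Y'$. Such transformations preserve the boundary condition.

\medskip\noindent\textbf{Theorem A (Regularity).} \textit{Let $p\ge2$ and let $(A,\Phi)\in H^{1,p}_\loc$ be a weak solution. If $p=2$, assume that $n\in L^\infty_\loc(I)$. Then there is a gauge transformation $e^\xi$, $\xi\in H^{2,p}_\loc$, taking $(A,\Phi)$ to a smooth solution with boundary values in $\cL$.}

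\medskip\noindent\textbf{Theorem B (Compactness).} \textit{Let $p>2$ and let $(A_j,\Phi_j)\in H^{1,p}_\loc$ be weak solutions such that
$$\sup_j\big(\|F_{A_j^t}\|_{L^p(K)}+\|\nabla_{A_j}\Phi_j\|_{L^p(K)}+\|\Phi_j\|_{L^p(K)}\big)<\infty$$
for every compact $K\subset I\times Y$. Then, after admissible gauge transformations, a subsequence converges in $C^\infty_\loc(I\times Y)$. For $p=2$ this statement is false in general, even for smooth solutions with uniformly bounded spinors.}

\medskip
The compactness theorem of \cite{N2} also assumes that $\cL$ is invariant under all gauge transformations of $Y$. We do not need this, although our counterexample satisfies it.

To describe what happens at $p=2$, define $\kappa>0$ by
$$\kappa\Z=2\pi^2\la c_1(\mathfrak s),H_2(Y';\Z)\ra$$
in the first case of (\ref{hyp}). In the second case $H_2(Y')=0$, and we set $\kappa=\infty$ and $\kappa\Z=\{0\}$.

\medskip\noindent\textbf{Theorem C (Bubbling).} \textit{Let $(A_j,\Phi_j)$ be smooth solutions with $\sup_j\int_Je_j<\infty$ for every compact $J\subset I$. After passing to a subsequence and applying admissible gauge transformations, there are disjoint closed sets $Z_b,Z_\infty\subset I$ such that the sequence converges in $C^\infty_\loc\big((I\setminus(Z_b\cup Z_\infty))\times Y\big)$ and the following hold.}
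\begin{enumerate}
\item[(i)] \textit{$Z_b$ is locally finite, and the limit extends smoothly across $Z_b\times Y$. At each $t_0\in Z_b$, the lost energy $\lim_{r\to0}\limsup_j\int_{t_0-r}^{t_0+r}e_j$ is a positive integer multiple of $\kappa$. If $H^1(Y',\Sigma)=0$, then $Z_b=\emptyset$.}
\item[(ii)] \textit{$Z_\infty$ has Hausdorff dimension zero. At each $t_0\in Z_\infty$ the limit satisfies $\frac1{2r}\int_{t_0-r}^{t_0+r}n\to\infty$ as $r\to0$. If the $n_j$ are locally uniformly bounded, then $Z_\infty=\emptyset$.}
\end{enumerate}

In our counterexample the lost energy is exactly $\kappa$, so the constant in (i) is sharp. We do not know whether $Z_\infty$ can be nonempty, nor whether the hypothesis on $n$ in Theorem A is needed. That hypothesis is invariant under the natural scaling of the equations, and it is automatic for $p>2$.

\medskip\noindent\textit{Geometric Origins}\medskip

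The boundary condition says that $u(t)$ extends to a configuration $\bar u(t)$ on $M$ which is a monopole on $Y'$. If $\chi$ is the characteristic function of $Y$, then (\ref{BVP}) becomes
\begin{equation}\label{closed}
\chi\,\partial_t\bar u+G(\bar u)=\chi\,(d\alpha,-\alpha\Phi)\qquad\text{on }I\times M .
\end{equation}
This is a degenerate gradient flow for the Chern-Simons-Dirac functional of the closed manifold $M$. The extension is unique only up to gauge transformations of $Y'$ that are trivial on $\Sigma$. These change the functional by elements of $\kappa\Z$, which accounts for Theorem C(i).

\medskip\noindent\textit{Summary of Analytic Difficulties}\medskip

The restriction $p>4$ in \cite{N2} comes from the need for Banach manifold charts on a completion of $\cL$. We use no charts. Our main tool is Theorem \ref{stab}, which says that a monopole in $L^3(Y')$ is a Lipschitz function of its boundary value in $L^2(\Sigma)$.

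The model for this estimate is Wehrheim's extension lemma for flat connections on a handlebody \cite[Lemma 1.6]{We2}. The idea of deducing from it an isoperimetric inequality, and then energy decay, is also hers. Flat connections form a compact space modulo gauge. Monopoles with bounded boundary values in $L^2(\Sigma)$ do not, and one has to allow for concentration at $\Sigma$. We deal with this by rescaling and unique continuation, a combination used for the Navier-Stokes equations in \cite{ESS}.

A second difficulty is that (\ref{closed}) contains no time derivative on $Y'$. We localize in time frequency and paralinearize in the manner of Bony \cite{Bo}. For positive frequencies, the symmetry of the Hessian then gives the required estimate directly.

\medskip\noindent\textsl{Outline:} Section \ref{SecMon} proves the Lipschitz estimate. Section \ref{SecPaths} applies it to the energy of a solution. Section \ref{SecLin} contains the linear estimate for (\ref{closed}), and Section \ref{SecMain} proves the main theorems. The appendices contain the elliptic and Carleman estimates that we use.

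\medskip\noindent\textbf{Notation.} We write $H^k=H^{k,2}$, $\|\cdot\|_{p,X}$ for the $L^p(X)$ norm, and $\la\cdot,\cdot\ra_X$ for the real $L^2(X)$ product. The norm of $L^2(\R;E)$ is $\|\cdot\|_{L^2E}$. Fix a smooth connection $B_0$ on $M$. We identify $(B_0+b,\Psi)$ with $u=(b,\Psi)$, and denote differences and tangent vectors by $w=(a,\phi)$. Gauge transformations act by $gu=(b-g^{-1}dg,g\Psi)$. We have
$$G(u)=G_0+Du+Q(u,u),\qquad D=*d\oplus D_{B_0},\qquad Q(w,w)=(q(\phi),\rho(a)\phi),$$
with $G_0$ smooth and $Q$ pointwise, bilinear and symmetric. The Hessian is $H_u=D+2Q(u,\cdot)$.

\section{Spaces of Monopoles}\label{SecMon}

In this section we estimate monopoles on $Y'$ in terms of their boundary values. Since we will rescale, we let $\Omega$ denote either $Y'$ or the flat half-space $\R^3_+$ with $B_0$ trivial. The distance to $\partial\Omega$ is denoted by $s$.

Let $\cH\cong H^1(Y',\Sigma;i\R)$ be the space of closed and coclosed imaginary $1$-forms on $Y'$ with zero tangential trace. Let $\Gd$ be the group of maps $g:Y'\to S^1$ with $g|_\Sigma=1$ and $g^{-1}dg\in\cH$. The map $g\mapsto g^{-1}dg$ identifies $\Gd$ with a full lattice in $\cH$.

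\subsection{A Priori Bounds and Unique Continuation}

\begin{Lemma}\label{apriori}
\begin{enumerate}
\item[(i)] An $H^1$ monopole on $Y'$ satisfies $|\Psi|\le C+P|\rS\Psi|$, where $P$ is harmonic extension. If $\|\Psi\|_{2,\Sigma}\le N$, then after an $H^2$ gauge transformation, $d^*b=0$ and $\|u\|_{3}\le C_N$.
\item[(ii)] Let $u$ be a monopole on $\Omega$, smooth in the interior, with $d^*b=0$ and $\|u\|_3\le N$. Then $|\nabla^ku|\le C_{k,N}s^{-1-k}$ for all $k\geq0$, and $\sup_{s\le s_0}s|u|\to0$ as $s_0\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Choose the gauge so that $d^*b=0$, $*b|_\Sigma=0$, and the harmonic part of $b$ is bounded. Then $u$ is smooth in the interior. The Weitzenb\"ock formula and Kato's inequality give
\begin{equation}\label{sub}
d^*d|\Psi|\le-\tfrac14\mathrm{scal}\,|\Psi|-\tfrac12|\Psi|^3\le C .
\end{equation}
The first assertion follows from the maximum principle. Since $P$ maps $L^2(\Sigma)$ to $H^{1/2}\subset L^3$, we obtain bounds for $\Psi$ in $L^3$, for $db$ in $L^{3/2}$, and for $b$ in $H^{1,3/2}\subset L^3$.

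(ii) Let $U$ be a ball about $x$ whose radius is a fixed small multiple of $s=s(x)$, and let $\theta=\|u\|_{3,U}$. By (\ref{sub}) and the mean value inequality, $s|\Psi|\le C(\theta+s^3)$ on the ball of half the radius. There $s^2|db|\le C(\theta^2+s^2)$, so the interior estimate for $d+d^*$ gives $s|b(x)|\le C(\theta+\theta^2+s^2)$. On $\R^3_+$ the powers of $s$ on the right are absent. Now $\theta\le N$, and $\theta\to0$ uniformly as $s\to0$. The derivative bounds follow by interior bootstrapping on the rescaled ball.
\end{proof}

The next lemma treats the linearized equation ($\delta=0$) and the equation for a difference of monopoles ($\delta=1$) together. Weak boundary values are defined in Appendix \ref{AppEll}.

\begin{Lemma}\label{rigid}
Let $u$ be as in Lemma \ref{apriori}(ii) and let $\delta\in\{0,1\}$. Suppose that $w\in L^3(\Omega)$ satisfies weakly
\begin{equation}\label{Edelta}
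H_uw+\delta Q(w,w)=0,\qquad \rS w=0,\qquad d^*a=0 .
\end{equation}
If $\delta=1$ and $\Omega=Y'$, then $u+w\in\Gd u$. In all other cases $w=0$.
\end{Lemma}

\begin{proof}
\textit{Step One: regularity.} We have $Dw=Ww$ with a matrix potential $W\in L^3$. Split $W=W_1+W_2$, with $W_1$ small in $L^3$ and $W_2$ bounded and compactly supported. By Lemma \ref{green},
$$w-T(W_1w)=T(W_2w)+Kw\in L^3\cap L^6 .$$
The operator $1-TW_1$ is invertible on both $L^3$ and $L^3\cap L^6$. Hence $w\in L^6$, $Ww\in L^2$ and $\nabla w\in L^2$. It follows that $w$ is smooth in the interior and that $\rS w=0$ as a trace.

\textit{Step Two: the collar.} For an imaginary function $\xi$, define
$$w^\xi=(a-d\xi,\ \phi+\xi\Psi)\quad\text{if }\delta=0,\qquad w^\xi=e^\xi(u+w)-u\quad\text{if }\delta=1 .$$
Then $w^\xi=(a^\xi,\phi^\xi)$ again solves the first equation of (\ref{Edelta}), and $|\Psi+\delta\phi^\xi|=|\Psi+\delta\phi|$. Therefore
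\begin{equation}\label{pointwise}
|da^\xi|\le C(|\Psi|+|\Psi+\delta\phi|)\,|\phi^\xi|,\qquad
|D_{B_0}\phi^\xi|\le|b|\,|\phi^\xi|+|\Psi+\delta\phi|\,|a^\xi| .
\end{equation}
All coefficients here are $o(1/s)$, by Lemma \ref{apriori}(ii) applied to $u$ and $u+\delta w$.

In a collar of the boundary, take $\xi=\int_0^sa(\partial_s)\,ds'$. Then $a^\xi$ has no $ds$ component and $a^\xi=\int_0^s\iota_{\partial_s}da\,ds'$. So $|a^\xi|\le C\int_0^s|\phi^\xi|\,ds'/s'$. Hardy's inequality gives $\phi/s\in L^2$ and $\xi/s\in L^6$. Since $|\phi^\xi|\le|\phi|+|\xi||\Psi|$, we get $\phi^\xi/s\in L^2$. Also $\phi^\xi\in H^1_\loc$ in the interior. Lemma \ref{carleman} now shows that $\phi^\xi$, and hence $w^\xi$, vanishes near $\partial\Omega$.

\textit{Step Three: the interior.} Let $U$ be the open set of interior points near which $w^\xi=0$ for some $\xi$. Let $y\in U$, and take a normal ball about $y$ contained in the interior. Extend $\xi$ from a neighborhood of $y$ to this ball by integrating $a$ radially. If $w^\xi$ vanishes on a smaller concentric ball, the argument of Step Two applies to the exterior collar of its boundary sphere. Thus $w^\xi$ vanishes on the whole ball. It follows that $U$ is the entire interior. In particular $da=0$.

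If $\Omega=\R^3_+$, then $a$ extends by reflection to a harmonic form in $L^3(\R^3)$, so $a=0$. If $\Omega=Y'$ and $H^1(Y',\Sigma)=0$, then $a\in\cH=0$. In both cases we may take $\xi=0$ throughout Steps Two and Three, so $w=0$.

In the remaining case $c_1(\mathfrak s|_{Y'})$ is non-torsion. Then $\Psi\not\equiv0$, and by unique continuation $\Psi$ vanishes on no open set. So the local solutions of $w^\xi=0$ are unique if $\delta=0$, and unique modulo $2\pi i\Z$ if $\delta=1$. If $\delta=0$, they patch to a function with $d\xi=a$ and $\xi|_\Sigma=0$. This function is harmonic, so $\xi=0$ and $w=0$. If $\delta=1$, the maps $e^\xi$ patch to an element $g\in\Gd$ with $g(u+w)=u$.
\end{proof}

\subsection{The Lipschitz Estimate}

\begin{Theorem}\label{stab}
For every $N$ there is a constant $C$ with the following property. Let $u,u'$ be $H^1$ monopoles on $Y'$ whose spinors have $L^2(\Sigma)$ norm at most $N$.
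\begin{enumerate}
\item[(i)] If $w\in H^1(Y')$ and $d^*a=0$, then $\|w\|_{3}\le C(\|\rS w\|_{2,\Sigma}+\|H_uw\|_{3/2})$.
\item[(ii)] If $d^*(b'-b)=0$, then $\|gu'-u\|_3\le C\|\rS(u'-u)\|_{2,\Sigma}$ for some $g\in\Gd$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Both statements are invariant under a simultaneous gauge transformation. So we may assume that $u$ is in the gauge of Lemma \ref{apriori}(i).

\textit{Claim.} Let $u_j$ be such monopoles. Let $w_j\in H^1$ be bounded in $L^3$, with $d^*a_j=0$ and $\rS w_j\to0$ in $L^2$. Suppose that either $H_{u_j}w_j\to0$ in $L^{3/2}$ (the case $\delta=0$), or each $u_j+w_j$ is a monopole (the case $\delta=1$). Then a subsequence of $w_j$ tends to $0$ in $L^3$, provided that in the second case we first act on $u_j+w_j$ by a suitable fixed element of $\Gd$.

The $Dw_j$ are bounded in $L^{3/2}$. By Lemma \ref{green},
\begin{equation}\label{zy}
w_j=z_j+y_j,\qquad z_j\text{ bounded in }H^{1,3/2},\qquad y_j\to0\text{ in }L^3 .
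\end{equation}
Along a subsequence, $w_j\to w$ in $L^2$, and $u_j\to u$ weakly in $L^3$ and smoothly in the interior. The limit satisfies (\ref{Edelta}). By Lemma \ref{rigid}, after the adjustment allowed in the Claim we may assume that $w_j\to0$ in $L^2$. The adjusted sequence satisfies the same hypotheses, and so it has a decomposition (\ref{zy}).

Suppose that $\|w_j\|_3$ stays away from $0$. By (\ref{zy}) and (\ref{hedberg}), there are balls $U_j$ with centers $x_j$ and radii $r_j$ such that
\begin{equation}\label{conc}
r_j^{-2}\int_{U_j\cap Y'}|w_j|\ge c>0 .
\end{equation}
Since $w_j\to0$ in $L^2$, we have $r_j\to0$. Dilate by $1/r_j$ about $x_j$, using boundary normal coordinates near $\Sigma$, and multiply the components of $u_j$ and $w_j$ by $r_j$. The $L^3$ norm, the $L^{3/2}$ norm of the gradient and the $L^2$ norm on the boundary are all scale invariant. So by (\ref{zy}), a subsequence of the rescaled $w_j$ converges in $L^2_\loc$, up to the boundary, to some $w\in L^3$. By (\ref{conc}), $w\ne0$. By Lemma \ref{apriori}(ii), we may assume that the rescaled $u_j$ converge to a monopole $u\in L^3$ for the flat metric, weakly in $L^3_\loc$ and smoothly in the interior.

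If $s(x_j)/r_j$ has a bounded subsequence, the limit solves (\ref{Edelta}) on a half-space, contradicting Lemma \ref{rigid}. Otherwise the limit lives on $\R^3$. The bound $C/s$ of Lemma \ref{apriori}(ii) then gives $u=0$ and $u+\delta w=0$. So either $w=0$ at once, or $Dw=0$ and $d^*a=0$. In the latter case $w$ is harmonic and in $L^3$, so again $w=0$. This contradiction proves the Claim.

Part (i) follows from the case $\delta=0$ by contradiction. For (ii), first act on $u'$ by $\Gd$ so that the $\cH$-component of $b'-b$ is bounded. The spinors are bounded in $L^3$ and $d(b'-b)$ is bounded in $L^{3/2}$, so Lemma \ref{green} gives
$$\|u'-u\|_3\le C(1+\|\rS(u'-u)\|_{2,\Sigma}).$$
This proves (ii) unless $\|\rS(u'-u)\|_{2,\Sigma}$ is small. If it is small enough, depending on $N$ and $\eps$, the Claim provides $g$ such that $w=gu'-u$ has $\|w\|_3\le\eps$. Since $H_uw=-Q(w,w)$, part (i) gives $\|w\|_3\le C\|\rS w\|_{2,\Sigma}+C\eps\|w\|_3$. Choosing $C\eps\le\frac12$ completes the proof.
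\end{proof}

\section{Paths of Finite Energy}\label{SecPaths}

We now extend each time slice of a solution to $M$ and compare the values of the Chern-Simons-Dirac functional at different times. The main result is Theorem \ref{decay}, which gives both quantization and decay of energy.

\subsection{Extension to the Closed Manifold}

A $1$-form $a$ on $Y$ is in \emph{Coulomb-Neumann gauge} if $d^*a=0$ and $*a|_\Sigma=0$. Let $V$ be the space of pairs $(a,\phi)$ on $M$ such that
\begin{itemize}
\item the restrictions to $Y$ and $Y'$ are of class $H^1$ and have the same image under $\rS$;
\item $a|_Y$ is in Coulomb-Neumann gauge, and $d^*a=0$ on $Y'$.
\end{itemize}
We give $V$ the norm of $H^1(Y)\oplus H^1(Y')$. The normal component of $a$ may jump across $\Sigma$, but $D$ maps $V$ to $L^2(M)$ and is symmetric on $V$. Set
$$\cK=\{u\in V: G(u)=0\text{ on }Y'\}.$$
The group $\Gd$, extended by $1$ over $Y$, acts on $\cK$.

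We recall three identities on a closed manifold \cite[Section 4]{KM}, which extend to $V$ by approximation. First, $G$ is the gradient of the cubic functional
$$CSD(u)=-\tfrac12\int_Mb\wedge(F_{B_0^t}+db)+\tfrac12\la D_B\Psi,\Psi\ra_M,$$
and $CSD(gu)-CSD(u)=2\pi^2([g]\cup c_1(\mathfrak s))[M]$. For $g\in\Gd$ this difference lies in $\kappa\Z$. Second,
\begin{equation}\label{orth}
\la G(u),(d\xi,-\xi\Psi)\ra_M=0\qquad\text{for }\xi\in H^1(M;i\R).
\end{equation}
Third, $\|G(u)\|_2^2=\int_M\frac14|F_{B^t}|^2+|\nabla_B\Psi|^2+\frac14|\Psi|^4+\frac14\mathrm{scal}\,|\Psi|^2$. Thus, for $u\in\cK$,
\begin{equation}\label{weitz}
\|db\|_{2,M}^2+\|\nabla_B\Psi\|_{2,M}^2+\|\Psi\|_{4,M}^4\le C(1+\|G(u)\|_{2,Y}^2).
\end{equation}
We also use the standard interpolation and trace inequalities, in the form
\begin{equation}\label{X}
\|w\|_X^2\le C\|w\|_{2,Y}\|w\|_{H^1(Y)},\qquad\text{where }\ \|w\|_X:=\|w\|_{3,Y}+\|\rS w\|_{2,\Sigma}.
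\end{equation}

\begin{Lemma}\label{extend}
Let $u\in H^1(Y)$ be in Coulomb-Neumann gauge, with $\rS u\in\bar\cL$. Then $u$ extends to an element $\bar u\in\cK$, which is unique up to $\Gd$.
\end{Lemma}

\begin{proof}
Take smooth monopoles $u_j$ on $Y'$ with $\sum\|\rS u_j-\rS u\|_{2,\Sigma}<\infty$. Solving a Dirichlet problem, we arrange $d^*b_j=0$ without changing $\rS u_j$. By Theorem \ref{stab}(ii), after acting by elements of $\Gd$ the $u_j$ converge in $L^3$. Let $\bar u$ be $u$ on $Y$ and this limit on $Y'$. By Green's formula, $G(\bar u)=\chi G(u)$ as distributions on $M$.

In the limit, $|\bar\Psi|\le C+P|\rS\Psi|$ on $Y'$. The right side lies in $H^1\subset L^6$, since $|\rS\Psi|\in H^{1/2}$. Hence $d\bar b\in L^2(M)$. Subtract from $\bar b$ an $H^1(M)$ extension of $b$. On $Y'$, the difference has $d$ and $d^*$ in $L^2$ and weakly vanishing tangential trace, so it lies in $H^1(Y')$. Then $D_{B_0}\bar\Psi\in L^2(M)$, so $\bar\Psi\in H^1(M)$. Uniqueness follows from Theorem \ref{stab}(ii).
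\end{proof}

For such $u$ we may therefore define $\cC(u)=CSD(\bar u)\in\R/\kappa\Z$. Write $|\cdot|_\kappa$ for the distance to $\kappa\Z$.

\begin{Lemma}\label{iso}
Let $u_1,u_2$ be as in Lemma \ref{extend}, with spinors of $X$-norm at most $N$, and put $w=u_2-u_1$. Then
$$\big|\cC(u_2)-\cC(u_1)-\tfrac12\la G(u_1)+G(u_2),w\ra_Y\big|_\kappa\le C_N\|w\|_{2,Y}\|w\|_{H^1(Y)} .$$
\end{Lemma}

\begin{proof}
By Theorem \ref{stab}(ii), we can choose the extensions so that $\bar w=\bar u_2-\bar u_1$ satisfies $\|\bar w\|_{3,M}\le C_N\|w\|_X$. A cubic polynomial satisfies $f(1)-f(0)=\frac12(f'(0)+f'(1))-\frac1{12}f'''$. Since $G(\bar u_1)$ and $G(\bar u_2)$ vanish on $Y'$, this gives
$$CSD(\bar u_2)-CSD(\bar u_1)=\tfrac12\la G(u_1)+G(u_2),w\ra_Y-\tfrac14\la\rho(\bar a)\bar\phi,\bar\phi\ra_M .$$
By Lemma \ref{apriori}(i), $\|\bar\phi\|_{3,M}\le C_N$. So the last term is bounded by $C_N\|\bar w\|_{3,M}^2$, and (\ref{X}) applies.
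\end{proof}

\subsection{Gauge Fixing}

\begin{Def}
A \emph{normalized solution} is a solution of (\ref{BVP}) with $u\in H^1_\loc(I\times Y)$ and $\alpha\in L^2_\loc(I;H^1(Y))$, such that $b(t)$ is in Coulomb-Neumann gauge and $\int_Y\alpha(t)=0$ for almost every $t$. It is \emph{$\Lambda$-bounded} on $J$ if $\|b(t)\|_{2,Y}+\|\Phi(t)\|_{3,Y}\le\Lambda$ for $t\in J$.
\end{Def}

\begin{Lemma}\label{gauge}
\begin{enumerate}
\item[(i)] Every weak solution is taken to a normalized one by a gauge transformation $e^\xi$, where $\xi\in H^1_\loc$ is smooth if the solution is.
\item[(ii)] Fix a compact interval $J_0\subset I$. After a smooth, admissible, time-independent gauge transformation, a normalized solution remains normalized and is $\Lambda$-bounded on each compact interval $J\supset J_0$, with $\Lambda$ depending only on $J_0$, $J$ and a bound for $\int_Je$.
\item[(iii)] A $\Lambda$-bounded normalized solution satisfies, for almost every $t$,
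\begin{equation}\label{basic}
\|\dot u\|_{2,Y}^2+\|\alpha\|_{H^1(Y)}^2\le C_\Lambda e,\qquad\|u\|_{H^1(Y)}^2\le C_\Lambda(1+e),\qquad\la G(u),\dot u\ra_Y=-e .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Pi$ be the $L^2(Y)$ projection onto exact forms, which is bounded on $H^1(Y)$. Recall that $H^1(J\times Y)\subset C^0(J;H^{1/2}(Y))\subset C^0(J;L^3(Y))$.

(i) Solve $d\xi(t)=\Pi b(t)$ on $Y$, choosing the means so that $\int_Y\dot\xi=\int_Y\alpha$. All first derivatives of $\xi$ lie in $L^2_\loc(I;H^1(Y))$. Since $H^1(Y)\subset L^6$ and $\Phi\in L^\infty_\loc L^3$, we get $e^\xi\Phi\in H^1_\loc$. The new form $(1-\Pi)b$ is also in $H^1_\loc$. Finally $e^{\xi(t)}$ preserves $\bar\cL$, as one sees by approximating $\xi(t)$ in $H^2(Y)$ by smooth functions.

(ii) We have $|\partial_t|\Phi||\le|D_B\Phi|$. So Kato's inequality and (\ref{weitz}) bound $|\Phi|$ in $H^1(J\times Y)$, hence in $C^0(J;L^3)$. Pick $t_*\in J_0$ at which $\bar u(t_*)$ exists and $e(t_*)$ is at most the mean of $e$. By (\ref{weitz}) and Hodge theory on $M$, there is a harmonic $g:M\to S^1$ such that $\bar b(t_*)-g^{-1}dg$ is bounded in $L^2(M)$ modulo exact forms. Apply $g|_Y$, followed by the time-independent $e^\xi$ that restores Coulomb-Neumann gauge. Now $\|b(t_*)\|_{2,Y}$ is bounded. Writing $G_1$ for the form part of $G(u)$, equation (\ref{BVP}) splits as
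\begin{equation}\label{split}
d\alpha=\Pi G_1,\qquad\dot b=-(1-\Pi)G_1 .
\end{equation}
Thus $\|\dot b\|_{2,Y}^2\le e$, which bounds $b$ on $J$.

(iii) The bound on $\alpha$ follows from (\ref{split}). The bound on $\dot u$ then follows from $\|\alpha\Phi\|_2\le\|\alpha\|_6\|\Phi\|_3$. The bound on $b$ in $H^1(Y)$ follows from (\ref{weitz}), and so does the bound on $\Phi$, using $\|b\otimes\Phi\|_2\le\|b\|_6\|\Phi\|_3$. The last identity is (\ref{orth}), applied to $\bar u(t)$ and an extension of $\alpha(t)$.
\end{proof}

For a $\Lambda$-bounded solution and $t,t'\in J$, we have $\|u(t)-u(t')\|_{2,Y}^2\le C|J|\int_Je$. Together with (\ref{X}) and (\ref{basic}), this gives
\begin{equation}\label{osc}
\frac1{|J|^2}\int_J\int_J\|u(t)-u(t')\|_X^2\,dt\,dt'\le C_\Lambda\int_J(1+e).
\end{equation}

\subsection{Quantization and Decay of Energy}

To treat solutions and their weak limits at once, we make the following definition.

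\begin{Def}
An \emph{energy measure} for a normalized solution is a Radon measure $\nu\ge e\,dt$ on $I$ such that $\cC(u(t_1))-\cC(u(t_2))\equiv\nu([t_1,t_2])$ modulo $\kappa\Z$, for all $t_1<t_2$ outside a Lebesgue null set.
\end{Def}

\begin{Lemma}\label{identity}
If a normalized solution has $n\in L^\infty_\loc$, then $e\,dt$ is an energy measure.
\end{Lemma}

\begin{proof}
The argument is in the spirit of \cite{CET}. Put $\Theta(t)=\cC(u(t))+\int^te\in\R/\kappa\Z$. It is measurable, since $\cC$ is continuous in $H^1(Y)$ by Lemma \ref{iso}. Let $\delta_hu=u(\cdot+h)-u$. On a compact interval $J$, Lemma \ref{iso} bounds $h^{-1}\int_J|\delta_h\Theta|_\kappa$ by
$$\int_J\Big|\Big\la\frac{G(u(t))+G(u(t+h))}2,\frac{\delta_hu}h\Big\ra_Y+\frac1h\int_t^{t+h}e\,\Big|\,dt
+C\Big\|\frac{\delta_hu}h\Big\|_{L^2(J\times Y)}\|\delta_hu\|_{L^2(J;H^1)} .$$
As $h\to0$, the first term tends to $\int_J|\la G(u),\dot u\ra_Y+e|=0$. The second tends to $0$ by continuity of translations. So any bounded Lipschitz function of $\Theta$ has zero distributional derivative, and $\Theta$ is constant almost everywhere.
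\end{proof}

Write $\bar n(J)$ for the mean of $n$ over $J$, and $\frac12J$ for the concentric interval of half the length. Define
\begin{equation}\label{Zinf}
Z_\infty=\{t:\ \bar n([t-r,t+r])\to\infty\text{ as }r\to0\}.
\end{equation}

\begin{Theorem}\label{decay}
Let $\nu$ be an energy measure for a $\Lambda$-bounded normalized solution, and put $m=\nu+dt$.
\begin{enumerate}
\item[(i)] If $t_0\notin Z_\infty$, then $\nu(\{t_0\})\in\kappa\Z$.
\item[(ii)] Given $N$, there are $\eps,\mu>0$, depending only on $N$ and $\Lambda$, with the following property. If $\bar n(J_0)\le N$ and $m(J_0)\le\eps$, then $n\le N+1$ almost everywhere on $\frac12J_0$, and $m(J)\le C(|J|/|J_0|)^{2\mu}$ for all intervals $J\subset\frac12J_0$.
\item[(iii)] $Z_\infty$ has Hausdorff dimension zero.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $J=[t_0-r,t_0+r]$ satisfy $\bar n(J)\le N+1$. By Markov's inequality there is $\varrho\in(r/2,r)$ such that the times $t_\pm=t_0\pm\varrho$ avoid the exceptional null sets and satisfy
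$$n(t_\pm)\le12(N+1),\qquad 1+e(t_\pm)\le 6\,m(J\setminus\tfrac12J)/r .$$
Also $\|u(t_+)-u(t_-)\|_{2,Y}^2\le Cr\,m(J)$. Lemma \ref{iso} and (\ref{basic}) therefore give the isoperimetric inequality
\begin{equation}\label{hole}
|\nu([t_-,t_+])|_\kappa\le C_{N,\Lambda}\,m(J)^{1/2}\,m(J\setminus\tfrac12J)^{1/2}.
\end{equation}

(i) For some $N$, we can apply (\ref{hole}) along a sequence $r\to0$. The right side tends to zero, and $\nu([t_-,t_+])\to\nu(\{t_0\})$.

(ii) If $m(J)\le\kappa/2$, the left side of (\ref{hole}) is at least $\nu(\frac12J)$. Also $|\frac12J|\le m(J\setminus\frac12J)$. So $x=m(\frac12J)/m(J)$ satisfies $x^2\le C(1-x)$, and hence
\begin{equation}\label{ratio}
m(\tfrac12J)\le\theta\,m(J),\qquad\theta=\theta(N,\Lambda)<1 .
\end{equation}
Fix $t\in\frac12J_0$. For $k\ge1$ let $J_k$ be the interval centered at $t$ of length $2^{-k}|J_0|$. By (\ref{osc}),
\begin{equation}\label{drift}
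|\bar n(J_{k+1})-\bar n(J_k)|\le C_\Lambda m(J_k)^{1/2},\qquad k\ge0 .
\end{equation}
Choose $\eps\le\kappa/2$ so that $C_\Lambda\eps^{1/2}(1+\sum_{k\ge0}\theta^{k/2})\le1$. By induction, (\ref{ratio}) and (\ref{drift}) give $\bar n(J_k)\le N+1$ and $m(J_k)\le\theta^{k-1}\eps$ for all $k\ge1$. Both assertions follow.

(iii) If $t\in Z_\infty$, then $\sum_km(J_k)^{1/2}=\infty$ by (\ref{drift}). So $\limsup_{r\to0}r^{-d}m([t-r,t+r])=\infty$ for every $d>0$. By the Vitali covering lemma, the set where a Radon measure has this property has zero $d$-dimensional Hausdorff measure.
\end{proof}

\section{Linear Estimates}\label{SecLin}

In this section we estimate the linearization of the left side of (\ref{closed}), for functions whose time frequency is positive and of size $\lambda$. No time regularity of the coefficients is needed. We regard all bundles as real and then complexify them. Lebesgue norms in space are taken over $M$ unless $Y$ is indicated.

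\begin{Theorem}\label{linear}
Let $\gamma\in(3,4]$. Let $\hat u:\R\to\cK$ be measurable, with $\|\hat u(t)\|_{\gamma,M}\le N$ and $\|\hat\Psi(t)\|_{2,\Sigma}\le N$ almost everywhere. Suppose that $w\in L^2(\R;V\otimes\mathbb C)$ has Fourier transform supported in $[\lambda,4\lambda]$, where $\lambda\ge1$, and that
$$\chi\dot w+H_{\hat u(t)}w=F+\chi F' .$$
Then, with $C$ depending only on $N$ and $\gamma$,
$$\|w\|_{L^2V}+\lambda^{1/2}\|w\|_{L^2L^3}\le C\big(\lambda^{1/2}\|F\|_{L^2L^{3/2}}+\|F\|_{L^2L^2}+\|F'\|_{L^2L^2(Y)}\big).$$
\end{Theorem}

\begin{proof}
Let $\mathsf r$ be the quantity in parentheses, and put
$$\mathsf a=\lambda\|w\|_{L^2L^2(Y)},\qquad\mathsf b=\lambda^{1/2}\|w\|_{L^2L^3},\qquad\mathsf c=\|w\|_{L^2V}.$$
Take the Hermitian product of the equation with $w$ over $\R\times M$. The Hessian term is real, because $H_{\hat u(t)}$ is symmetric on $V$ for each $t$. By Plancherel's theorem, the first term has imaginary part of size at least $\lambda\|w\|^2_{L^2L^2(Y)}$. Hence
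\begin{equation}\label{l1}
\mathsf a^2\le\mathsf r(\mathsf a+\mathsf b).
\end{equation}
Define $\gamma^*\in[4,6)$ by $1/\gamma+1/\gamma^*=1/2$. Then $\|Q(\hat u,w)\|_2\le C\|w\|_{\gamma^*}\le\eps\|w\|_V+C_\eps\|w\|_3$. So (\ref{ell}) gives $\|w\|_V\le C(\|H_{\hat u}w\|_2+\|w\|_3)$ at each time. Since $\|\dot w\|_{L^2L^2(Y)}\le4\mathsf a$, we obtain
\begin{equation}\label{l2}
\mathsf c\le C(\mathsf a+\mathsf b+\mathsf r).
\end{equation}
On $Y'$ the equation reads $H_{\hat u}w=F$. So Theorem \ref{stab}(i) and (\ref{X}) give $\mathsf b\le C(\sqrt{\mathsf a\mathsf c}+\mathsf r)$. Combining this with (\ref{l2}) and Young's inequality yields $\mathsf b+\mathsf c\le C(\mathsf a+\mathsf r)$. Then (\ref{l1}) gives $\mathsf a\le C\mathsf r$.
\end{proof}

\section{Proofs of the Main Theorems}\label{SecMain}

We first show that the decay provided by Theorem \ref{decay}(ii) implies smoothness, with uniform bounds. We then deduce Theorems A, C and B, in that order.

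\begin{Theorem}\label{smooth}
Let $(u,\alpha)$ be a normalized solution which is $\Lambda$-bounded on a compact interval $J$. Suppose that $n\le\Lambda$ on $J$ and that $\int_{J'}(1+e)\le\Lambda|J'|^{2\mu}$ for all intervals $J'\subset J$, where $\mu>0$. Then $(u,\alpha)$ is smooth on $(\operatorname{int}J)\times Y$, with boundary values in $\cL$. Its $C^k$ norm on a compact subset is bounded in terms of $k$, $\Lambda$, $\mu$, $J$ and the subset.
\end{Theorem}

\begin{proof}
All constants below depend only on the data listed and on fixed cutoff functions.

\textit{Step One: a H\"older continuous extension.} By (\ref{osc}) and Campanato's criterion, $\|u(t)-u(t')\|_X\le C|t-t'|^\mu$ on a set of times of full measure. We use only times in this set at which $\bar u(t)$ exists, $n(t)\le\Lambda$, and (\ref{basic}) holds.

The group $\Gd$ acts isometrically for the $L^3$ distance, and distinct points of an orbit are at least a fixed distance apart. The theorem is local in time, so we may assume that $J$ has a fixed small length. Choose $t_*$ with $e(t_*)$ at most the mean of $e$, and choose $\bar u(t_*)$ with bounded $\cH$-component. For other $t$, let $\bar u(t)$ be the extension nearest to $\bar u(t_*)$ in $L^3$. By Theorem \ref{stab}(ii), all these extensions lie within $C|J|^\mu$ of each other. So for any two of them that theorem holds with $g=1$, and
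\begin{equation}\label{holder}
\|\bar u(t)-\bar u(t')\|_{3,M}\le C\|u(t)-u(t')\|_X\le C|t-t'|^\mu .
\end{equation}
The $\cH$-component of $\bar b(t)$ and the $L^3(M)$ norm of $\bar\Phi(t)$ are bounded. Arguing as for (\ref{basic}), we obtain from (\ref{weitz}) that
\begin{equation}\label{Vbound}
\|\bar u(t)\|_V^2\le C(1+e(t)).
\end{equation}
Each $t$ lies within $2^{-k}$ of a time $t_k$ with $e(t_k)\le C2^k$. The differences $\bar u(t_{k+1})-\bar u(t_k)$ are $O(2^{-k\mu})$ in $L^3$ and $O(2^{k/2})$ in $L^6$. By interpolation they are summable in $L^\gamma$ for some $\gamma=\gamma(\mu)\in(3,4]$. Therefore
\begin{equation}\label{gamma}
\|\bar u(t)\|_{\gamma,M}\le C .
\end{equation}

\textit{Step Two: regularity in time.} Let $S_\lambda$ be a smooth cutoff to time frequencies $|\tau|\le\lambda$, equal to $1$ for $|\tau|\le\lambda/2$. Let $\Delta_\lambda$, $\lambda\in2^\Z$, be a smooth dyadic partition of unity on the positive frequencies, with $\Delta_\lambda$ supported in $[\lambda,4\lambda]$. For a Banach space $E$ and $s\ge0$, say that $v\in\cB^s(E)$ if, for every $\eta\in C_c^\infty(\operatorname{int}J)$, we have $\eta v\in L^2E$ and $\|(1-S_\lambda)(\eta v)\|_{L^2E}=O(\lambda^{-s})$. Consider the statement
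$$(P_s)\qquad\bar u\in\cB^s(V)\cap\cB^{s+1/2}(L^3(M)).$$
By (\ref{holder}) and (\ref{X}), $\|\delta_h(\eta\bar u)\|_{L^2L^3}^2\le C|h|$. Together with (\ref{Vbound}), this gives $(P_0)$. We show that $(P_s)$ implies $(P_{s+\sigma})$, where $\sigma=\min(\mu,1-3/\gamma)$.

Fix $\eta$. Let $\hat u$ agree with $\bar u$ on an interval containing $\operatorname{supp}\eta$, and extend it by its endpoint values. By (\ref{closed}), $w=\Delta_\lambda(\eta\bar u)$ satisfies the equation of Theorem \ref{linear} with
$$F=2Q(\hat u,w)-\Delta_\lambda\big(\eta Q(\bar u,\bar u)+\eta G_0\big),\qquad F'=\Delta_\lambda\big(\dot\eta u+\eta(d\alpha,-\alpha\Phi)\big).$$

To estimate $F$, let $v=\tilde\eta\bar u$, where $\tilde\eta$ is a cutoff equal to $1$ on $\operatorname{supp}\eta$. Put $v_0=S_{\lambda/4}v$ and $v_1=v-v_0$. By (\ref{holder}) and $(P_s)$,
$$\|v_1\|_{L^\infty L^3}\le C\lambda^{-\mu},\qquad\|v_1\|_{L^2L^3}\le C\lambda^{-s-1/2},\qquad\|v_1\|_{L^2L^6}\le C\lambda^{-s}.$$
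Since $Q(v,v)=Q(v_0,v_0)+2Q(v,v_1)-Q(v_1,v_1)$, we have
\begin{align*}
F={}&2Q(\hat u,\Delta_\lambda(\eta v_0))-\Delta_\lambda\big(\eta Q(v_0,v_0)+\eta G_0\big)\\
&-2[\Delta_\lambda,Q(\hat u,\cdot)](\eta v_1)+\Delta_\lambda\big(\eta Q(v_1,v_1)\big).
\end{align*}
The first line decays faster than any power of $\lambda$ in $L^2L^2$, because $\eta$ is smooth and $v_0$ and $Q(v_0,v_0)$ have frequencies $|\tau|\le\lambda/2$. The operator $\Delta_\lambda$ is convolution with $\lambda k(\lambda t)$ for a Schwartz function $k$, and $\hat u\in C^\mu(\R;L^3)$. So the commutator has norm $O(\lambda^{-\mu})$ from $L^2L^3$ to $L^2L^{3/2}$ and from $L^2L^6$ to $L^2L^2$. Applying H\"older's inequality to the last term, we conclude that
\begin{equation}\label{F}
\lambda^{1/2}\|F\|_{L^2L^{3/2}}+\|F\|_{L^2L^2}\le C\lambda^{-s-\mu}.
\end{equation}

To estimate $F'$, let $\mathcal A=L^\infty L^\gamma\cap\cB^{s+\sigma}(L^{\gamma^*})$, with $\gamma^*$ as in Section \ref{SecLin}. By (\ref{gamma}) and interpolation in $(P_s)$, we have $\bar\Phi\in\mathcal A$. A product of two elements of $\mathcal A$ lies in $\cB^{s+\sigma}(L^2)$. Indeed, after cutting off in time, it differs by $O(\lambda^{-s-\sigma})$ from the product of their images under $S_{\lambda/4}$, and $1-S_\lambda$ annihilates the latter product. Hence $q(\bar\Phi)\in\cB^{s+\sigma}(L^2)\cap L^\infty L^{\gamma/2}$.

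Let $\xi\mapsto\tilde\xi$ be a Sobolev extension operator from $Y$ to $M$. The curvature is closed and $G(\bar u)$ vanishes on $Y'$, so (\ref{split}) gives
$$\la d\alpha,d\xi\ra_Y=\la q(\bar\Phi),d\tilde\xi\ra_M .$$
By the $L^p$ theory of the Neumann problem, $\alpha$ is thus the image of $q(\bar\Phi)$ under a fixed operator which is bounded from $L^p(M)$ to $H^{1,p}(Y)$ for $1<p<\infty$. Hence $\alpha\in\cB^{s+\sigma}(H^1)\cap L^\infty H^{1,\gamma/2}\subset\mathcal A$. So $d\alpha$ and $\alpha\Phi$ lie in $\cB^{s+\sigma}(L^2)$, as does $u$. This shows that $\|F'\|_{L^2L^2(Y)}\le C\lambda^{-s-\sigma}$.

By this bound, (\ref{F}) and Theorem \ref{linear},
$$\|w\|_{L^2V}+\lambda^{1/2}\|w\|_{L^2L^3}\le C\lambda^{-s-\sigma}.$$
The negative frequency pieces of $\eta\bar u$ are the complex conjugates of the positive ones, so summing over $\lambda$ gives $(P_{s+\sigma})$. By induction, $\bar u$ is a smooth function of $t$ with values in $V$, and $\alpha$ is smooth with values in $H^1(Y)$.

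\textit{Step Three: regularity in space.} Every assertion in this step includes all time derivatives. By (\ref{split}), (\ref{orth}) and (\ref{BVP}),
$$\la d\alpha,d\xi\ra_Y=-\la\dot\Phi+\alpha\Phi,\xi\Phi\ra_Y\qquad\text{for all }\xi\in H^1(Y;i\R).$$
This is a Neumann problem with zero boundary data and right side in $L^2$, so $\alpha\in H^2$. Now write (\ref{closed}) as
$$D\bar u=-G_0-Q(\bar u,\bar u)-\chi\dot u+\chi(d\alpha,-\alpha\Phi).$$
The right side lies in $L^3$. By (\ref{ell}), $\bar u\in H^{1,3}$ on both $Y$ and $Y'$. Then the right side is piecewise $H^1$, so $\bar u$ is piecewise $H^2$. For $k\ge2$ the space $H^k$ is an algebra, and the two equations raise the regularity of $(\bar u,\alpha)$ from $H^k$ to $H^{k+1}$. So $(u,\alpha)$ is smooth, with the stated bounds. Each $\bar u(t)|_{Y'}$ is a smooth monopole, so $\rS u(t)\in\cL$.
\end{proof}

\begin{proof}[Proof of Theorem A]
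If $p>2$, the trace theorem gives $\Phi\in C^0(I;L^p(\Sigma))$. So $n\in L^\infty_\loc$ in all cases. Normalize the solution by $e^\xi$ as in Lemma \ref{gauge}(i). It is $\Lambda$-bounded on each compact interval for some $\Lambda$, and $e\,dt$ is an energy measure by Lemma \ref{identity}. Theorem \ref{decay}(ii) applies on a short interval about any time, so Theorem \ref{smooth} shows that the normalized solution is smooth. Finally, the differential of $\xi$ on $I\times Y$ is the difference between $A$ and a smooth connection. Hence $\xi\in H^{2,p}_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{gauge}, we may assume that the solutions are normalized and uniformly $\Lambda$-bounded on each compact interval $J$. By (\ref{basic}), a subsequence satisfies $u_j\to u$ weakly in $H^1(J\times Y)$ and $\alpha_j\to\alpha$ weakly in $L^2(J;H^1)$, for every $J$. By compactness of the embeddings, $u_j\to u$ in $C^0(J;L^2(Y))$ and $\rS u_j\to\rS u$ in $L^2(J\times\Sigma)$. Since $\bar\cL$ is closed, $(u,\alpha)$ is a normalized solution. We may also assume that $e_j\,dt$ converges weakly to a Radon measure $\nu$. By lower semicontinuity, $\nu\ge e\,dt$.

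We check that $\nu$ is an energy measure. The set of $t\in J$ where $e_j(t)+e(t)>T$ has measure at most $C/T$. Off this set, Lemma \ref{iso} and (\ref{basic}) give $|\cC(u_j(t))-\cC(u(t))|_\kappa\le C_T\|u_j(t)-u(t)\|_{2,Y}$. Thus $\cC(u_j)\to\cC(u)$ in measure, and almost everywhere along a subsequence. We can therefore pass to the limit in the identity of Lemma \ref{identity} for $u_j$, at times of convergence which are not atoms of $\nu$.

Define $Z_\infty$ by (\ref{Zinf}) for the limit $u$, and let $Z_b$ be the set of atoms of $\nu$ outside $Z_\infty$. By Theorem \ref{decay}, $Z_\infty$ has dimension zero and each point of $Z_b$ has mass in $\kappa\Z$. So $Z_b$ is locally finite, and it is empty if $\kappa=\infty$. The mass of an atom is the lost energy in the statement.

Let $t_0\notin Z_\infty$. Removing the atom of $\nu$ at $t_0$, if there is one, leaves an energy measure. For that measure, the hypotheses of Theorem \ref{decay}(ii) hold with strict inequalities, for some $N$ and some short interval $J_0$ centered at $t_0$. By Theorem \ref{smooth}, the limit is smooth near $t_0$. In particular $Z_\infty$ is closed.

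If also $t_0\notin Z_b$, no atom was removed. Since $\bar n_j(J_0)\to\bar n(J_0)$ and $\limsup\int_{J_0}e_j\le\nu(J_0)$, the same hypotheses hold for $u_j$ and $e_j\,dt$ when $j$ is large. Theorem \ref{smooth} then gives uniform $C^k$ bounds near $t_0$, and hence smooth convergence. Finally, a locally uniform bound on the $n_j$ passes to $n$, and then $Z_\infty=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p>2$. By Theorem A we may assume that the solutions are smooth. By (\ref{BVP}), $e_j\le C\int_Y(|F_{A_j^t}|^2+|\nabla_{A_j}\Phi_j|^2)$. So the $e_j$ are bounded in $L^{p/2}_\loc$, and no energy concentrates. By Kato's inequality the $|\Phi_j|$ are bounded in $H^{1,p}_\loc$, so the $n_j$ are locally uniformly bounded. Theorem C applies with $Z_b=Z_\infty=\emptyset$.

For $p=2$, we let a vortex run into the boundary. Vortices with the boundary condition below were studied by Nasir \cite{Na}, and disc bubbling is familiar for vortices with Lagrangian boundary conditions (see for example \cite{WX}). We show that it occurs for a monopole Lagrangian.

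Let $S$ be a closed surface of genus $\mathsf g\ge2$ with curvature $-1$. Take
$$M=(\R/2\Z)\times S,\qquad Y=[0,1]\times S,\qquad Y'=[1,2]\times S,$$
with coordinate $v$ on the first factor. Use the canonical spin$^c$ structure. Its spinor bundle is $\mathbb C\oplus L$ with $|\deg L|=2\mathsf g-2$, and $\rho(dv)=\operatorname{diag}(i,-i)$. Let $B_0$ be the product spin$^c$ connection which is trivial on $\mathbb C$. Then (\ref{hyp}) holds and $\kappa=4\pi^2(\mathsf g-1)$. Every gauge transformation of $Y$ is admissible, by reflection. For $\beta$ and $f$ depending only on $v$,
$$G\big(B_0+\beta\,dv,(f,0)\big)=\Big(\tfrac i2(1-|f|^2)\,dv,\ \big(i(\partial_v+\beta)f,0\big)\Big).$$
So for a $1$-form $a=\alpha\,dt+\beta\,dv$ and a function $f$ on the strip $\{t+iv:0\le v\le1\}$, the equation in (\ref{BVP}) reduces to
\begin{equation}\label{vortex}
\bar\partial_af=0,\qquad da=\tfrac i2(|f|^2-1)\,dt\wedge dv .
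\end{equation}
The boundary condition holds if $|f|=1$ on both edges. Indeed, any such pair of boundary values is attained by a gauge transform of the monopole $(B_0,(1,0))$ on $Y'$.

Choose interior points $z_j\to0$ of the strip. Let $R_j$ be a conformal map of the strip onto the unit disc with $R_j(z_j)=0$. The problem
$$(\partial_t^2+\partial_v^2)k_j=|R_j|^2e^{k_j}-1,\qquad k_j=0\text{ for }v\in\{0,1\},$$
has the subsolution $0$ and the supersolution $\frac12v(1-v)$. So it has a smooth solution between them. The right side is uniformly bounded, so the $k_j$ are bounded in $C^1$. Then
$$f_j=e^{k_j/2}R_j,\qquad a_j=\tfrac i2(\partial_tk_j\,dv-\partial_vk_j\,dt)$$
solve (\ref{vortex}), with $|f_j|=1$ on the edges.

The quantities $f_j$, $a_j$ and $da_j$ are uniformly bounded, and $\int|R_j'|^2=\pi$. So the hypothesis of Theorem B holds with $p=2$. But $|f_j(z_j)|=0$ and $|f_j(0)|=1$, so no subsequence converges even in $C^0_\loc$, in any gauge. Finally, $|R_j'|^2$ concentrates at $0$, where $k_j$ vanishes. The energy lost at $t=0$ is therefore $\pi\operatorname{Area}(S)=4\pi^2(\mathsf g-1)=\kappa$.
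\end{proof}

\appendix

\section{Elliptic Estimates}\label{AppEll}

We use the $L^p$ Hodge theory of a compact manifold with boundary, $1<p<\infty$ (see \cite{ISS}). On $Y'$, every $1$-form $f\in L^p$ has two decompositions
\begin{equation}\label{hodge}
f=d\xi+*d(Rf)+Kf=d\xi'+*d(Tf)+h .
\end{equation}
Here $\xi|_\Sigma=0$, $K$ is the projection onto $\cH$, and $h$ is closed and coclosed with zero normal component. The form $Rf$ is orthogonal to all closed forms, and $Tf$ is coclosed, orthogonal to $\cH$, and has zero tangential trace. Both $R$ and $T$ are bounded from $L^p$ to $H^{1,p}$. They are adjoint to each other, since
$$\la f,Rc\ra=\la *dTf,Rc\ra=\la Tf,*dRc\ra=\la Tf,c\ra .$$

Green's formula on $\Omega$ has the form $\la w,Dc\ra-\la Dw,c\ra=\omega(\rS w,\rS c)$, where $\omega$ is a bounded bilinear form on $L^2(\partial\Omega)$. For $w\in L^3$, $f\in L^{3/2}$ and $\beta\in L^2(\partial\Omega)$, we say that $Dw=f$ and $\rS w=\beta$ \emph{weakly} if
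$$\la w,Dc\ra-\la f,c\ra=\omega(\beta,\rS c)$$
for all compactly supported $c$ that are smooth up to the boundary.

\begin{Lemma}\label{green}
There are operators $T:L^p(Y')\to H^{1,p}(Y')$, $1<p<\infty$, and $K:L^1(Y')\to C^\infty(Y')$, with the following property. If $d^*a=0$, and $Dw=f$ and $\rS w=\beta$ weakly, then
$$\|w-Tf-Kw\|_3\le C\|\beta\|_{2,\Sigma}.$$
This holds separately for the form and spinor parts. On $\R^3_+$ with $\beta=0$ we have $w=Tf$, where $T$ maps $L^{3/2}$ to $L^3$ and $L^2$ to $L^6$, and $\nabla T$ is bounded on $L^2$. In that case we set $K=0$.
\end{Lemma}

\begin{proof}
For forms, apply the first decomposition in (\ref{hodge}) to a test form $c$. Since $\la a,d\xi\ra=0$,
$$\la a,c\ra=\la f,Rc\ra+\omega(\beta,\rS Rc)+\la a,Kc\ra .$$
The trace map $H^{1,3/2}(Y')\to L^2(\Sigma)$ is bounded, so the estimate follows by duality. For spinors, extend by zero to $M$ and argue in the same way, with $R=T$ the Green operator of $D_{B_0}$ on $M$ and $K$ the projection onto its kernel.

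On $\R^3_+$, extend $\phi$ by zero, and extend $a$ with odd tangential and even normal components. Then convolve with the fundamental solutions of the Dirac operator and of $d+d^*$. There is no remainder, because a harmonic function in $L^3(\R^3)$ vanishes.
\end{proof}

Next, let $\|\cdot\|_{(k,p)}$ be the norm of $H^{k,p}(Y)\oplus H^{k,p}(Y')$. For $w\in V$, and for $p=2$, $k\ge0$ or $(k,p)=(0,3)$,
\begin{equation}\label{ell}
\|w\|_{(k+1,p)}\le C\big(\|Dw\|_{(k,p)}+\|w\|_{2,M}\big),
\end{equation}
and the left side is finite whenever the right side is. For the form, use elliptic regularity for $d+d^*$, first on $Y$ with zero normal component, and then on $Y'$ with the tangential trace supplied by $Y$. For the spinor, the case $k=0$ is elliptic regularity on $M$. For $k\ge1$, take difference quotients along vector fields tangent to $\Sigma$, and recover the normal derivatives on each side from the equation.

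Finally, for $z\in H^{1,3/2}(Y')$ we have the refined Sobolev inequality
\begin{equation}\label{hedberg}
\|z\|_3^2\le C\,[z]\,\|z\|_{H^{1,3/2}},\qquad[z]:=\sup_{x,\ r\le1}r^{-2}\int_{B(x,r)\cap Y'}|z| .
\end{equation}
This follows by Hedberg's argument \cite{He}. With $\mathcal M$ the maximal function, the Poincar\'e inequality gives $|z|\le C(r\mathcal M|\nabla z|+[z]/r)$ for $r\le1$. Optimizing in $r$ gives $|z|^2\le C[z](\mathcal M|\nabla z|+[z])$. Now take $L^{3/2}$ norms and use $[z]\le C\|z\|_3\le C\|z\|_{H^{1,3/2}}$.

\section{A Carleman Estimate}

The following is the usual Carleman argument for Dirac operators. We retain the normal derivative in order to absorb a singular potential.

\begin{Lemma}\label{carleman}
Let $[0,s_1]\times S$ carry a metric $ds^2+g_s$, where $S$ is a closed surface, or else let it be a slab in flat $\R^3_+$. Let $\phi$ be a spinor which is in $H^1_\loc$ for $s>0$, with $\phi/s\in L^2$. Suppose that
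$$|D_{B_0}\phi|\le\frac{\eps(s)}s\Big(|\phi|+\int_0^s|\phi|\,\frac{ds'}{s'}\Big),$$
where $\eps$ is bounded and $\eps(s)\to0$ as $s\to0$. Then $\phi$ vanishes for small $s$.
\end{Lemma}

\begin{proof}
Identify the slices by parallel transport and absorb the volume density. Then $D_{B_0}=\rho(ds)(\partial_s+\mathsf A_s+\mathsf h)$, where $\mathsf A_s$ is a smooth family of self-adjoint first order elliptic operators on $S$ and $\mathsf h$ is bounded. We absorb $\mathsf h$ into $\eps(s)/s$.

Let $s_0$ be small and $\tau\ge1$. Put $\sigma=s+s_0$ and $\mathsf A^\tau=\mathsf A_s+\tau/\sigma$. For $\psi\in C_c^\infty((0,s_0)\times S)$ and $y=\sigma^{-\tau}\psi$, integration by parts gives, in $L^2$ norms,
$$\|\sigma^{-\tau}(\partial_s+\mathsf A_s)\psi\|^2=\|\partial_sy\|^2+\|\mathsf A^\tau y\|^2+\tau\|y/\sigma\|^2-\la(\partial_s\mathsf A_s)y,y\ra .$$
By ellipticity, the last term is at most
$$C(\|\mathsf A^\tau y\|+\tau\|y/\sigma\|+\|y\|)\|y\|\le\|\mathsf A^\tau y\|^2+Cs_0\tau\|y/\sigma\|^2$$
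in absolute value. So for small $s_0$, Hardy's inequality yields
\begin{equation}\label{carl}
\|\sigma^{-\tau}\psi/s\|\le2\|\partial_sy\|\le2\|\sigma^{-\tau}(\partial_s+\mathsf A_s)\psi\| .
\end{equation}

Let $\zeta(s)$ be a nonincreasing cutoff, equal to $1$ for $s\le s_0/2$ and to $0$ near $s_0$. The hypothesis and Hardy's inequality give $D_{B_0}\phi\in L^2$. Since also $\phi/s\in L^2$, cutting off and mollifying shows that (\ref{carl}) holds for $\psi=\zeta\phi$. The weight $\sigma^{-\tau}\zeta$ is nonincreasing, so it can be moved inside the integral in the hypothesis. Using Hardy's inequality again,
$$\|\sigma^{-\tau}\zeta\phi/s\|\le C\sup_{s\le s_0}\eps(s)\,\|\sigma^{-\tau}\zeta\phi/s\|+2\|\sigma^{-\tau}\zeta'\phi\|,$$
with $C$ independent of $s_0$ and $\tau$. Fix $s_0$ so small that the first term on the right can be absorbed. Since $\zeta'$ is supported in $s\ge s_0/2$, letting $\tau\to\infty$ shows that $\phi=0$ for $s<s_0/2$.
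\end{proof}

\end{document}
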